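\documentclass{article}
\usepackage{natbib}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A Hessian-Free Newton's Method for Streaming Data:\\ $\cO(dN)$ Operations and Efficiency after a Near-Optimal Burn-In}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Streaming Newton's methods can be asymptotically efficient while spending only $\cO(dN)$ operations on $N$ observations in dimension $d$. Their purpose is to withstand ill-conditioning, but a limit theorem cannot express this. We construct a one-pass method, using only stochastic subgradients, for which this robustness can be proved. Let $r$ be the radius on which the convex objective is nearly quadratic and $\sigma^{2}$ the largest directional variance of the noise, both measured in the geometry of the unknown Hessian. The method attains the efficient risk, with leading constant $1+\varepsilon$, once $N$ exceeds $d(1+\sigma^{2}/r^{2})$ up to logarithmic factors. The condition number and the initial error enter only through these logarithms, and second moments suffice. We also show that $d\sigma^{2}/r^{2}$ observations are necessary. The cost is $\cO(dN)$ plus a polynomial overhead. A second variant has overhead $d^{3}$, up to logarithms; it keeps the same burn-in for sub-exponential noise and loses a factor $d$ under second moments. Finally, a tuning-free version with $\cO(dN)$ operations is asymptotically efficient and satisfies the exact law of the iterated logarithm, under only the classical conditions for convex $M$-estimators.
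\end{abstract}

\noindent\textbf{Keywords: } stochastic optimization, Newton's method, streaming, ill-conditioning, efficiency, cutting planes

\section{Introduction}\label{sec::intro}

We consider the problem
\begin{equation}\label{eq::problem}
\min_{\theta\in\R^{d}}\{F(\theta):=\E[f(\theta;\xi)]\},
\end{equation}
where $F$ is convex and the law of $\xi$ is unknown. Independent copies $\xi_{1},\xi_{2},\dots$ arrive in a stream. Each is used for at most one evaluation of a stochastic (sub)gradient $G(\theta;\xi)$ and is then discarded. Write $\theta^{*}$ for the minimizer, $H$ for the Hessian of $F$ at $\theta^{*}$, and $\Sigma$ for the covariance of $G(\theta^{*};\xi)$. The benchmark is the empirical risk minimizer, whose error is, to first order,
\begin{equation}\label{eq::benchmark}
-H^{-1}G_{N}^{*},\qquad G_{N}^{*}:=\frac{1}{N}\sum_{i=1}^{N}G(\theta^{*};\xi_{i}).
\end{equation}
This term has covariance $H^{-1}\Sigma H^{-1}/N$ and corresponds to the excess risk $\tr(H^{-1}\Sigma)/(2N)$.

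\medskip
\citet[Theorems 6 and 7]{GW} gave streaming Newton's methods that reach this covariance asymptotically with $\cO(dN)$ operations on average, and whose squared error is $\cO(\ln N/N)$ almost surely. They assume a bounded Hessian that is an expectation of observable rank-one matrices, and more than two moments. Averaged stochastic gradient descent has the same cost and the same limit law \citep{PJ}. The advantage of a Newton's method must therefore lie in the \emph{burn-in}, that is, the number of observations after which \eqref{eq::benchmark} describes the error. This leads to our question: \emph{how short can the burn-in be, on an arbitrarily ill-conditioned problem, at the cost of a first-order method?}

\paragraph{Contributions.} Our method approximates Newton directions by minimizing linearly tilted copies of $F$, and never forms a Hessian. We prove three results.

\medskip
First, Theorem~\ref{thm::finite} is a finite-sample form of efficiency with sharp leading constant. It holds for general convex objectives, smooth or not. The method has two variants. For fixed accuracy and confidence, their guarantees are as follows, where $\widetilde{\cO}$ hides powers of logarithms, including those of the condition number and of the initial error.
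\begin{center}
\begin{tabular}{llll}
\hline
Variant & Noise & Burn-in & Operations\\
\hline
soft cuts & second moments & $\widetilde{\cO}(d(1+\sigma^{2}/r^{2}))$ & $\cO(dN)+\widetilde{\cO}(\mathrm{poly}(d))$\\
hard cuts & sub-exponential & $\widetilde{\cO}(d(1+\sigma^{2}/r^{2}))$ & $\cO(dN)+\widetilde{\cO}(d^{3})$\\
hard cuts & second moments & $\widetilde{\cO}(d^{2}(1+\sigma^{2}/r^{2}))$ & $\cO(dN)$\\
\hline
\end{tabular}
\end{center}
The parameters $\sigma$ and $r$ are affine invariant. They do not depend on $d$ in the regression models of Section~\ref{sec::app}.

\medskip
Second, Theorem~\ref{thm::lower} shows that no method using one gradient per observation has a burn-in below $d\sigma^{2}/r^{2}$. The first two lines of the table are thus optimal up to logarithms when $\sigma\geq r$.

\medskip
Third, Theorem~\ref{thm::stream} treats an infinite stream, with no tuning and $\cO(dN)$ operations in the worst case. Under the assumptions of \citet{GW}, without those on the structure of the Hessian, it gives asymptotic normality and improves $\ln N/N$ to $\ln\ln N/N$. For convex losses it needs only a second moment near $\theta^{*}$ and twice differentiability of $F$ at the single point $\theta^{*}$. It then also identifies the exact almost sure constant.

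\paragraph{Related work.} The closest successor of \citet{GW} is the masked Newton algorithm of \citet{GPS}. It removes the rank-one structure at cost $\cO(dN)$, but still requires a Hessian oracle, a bounded Hessian and more than two moments, and its guarantees are asymptotic. Limit theorems for general preconditioners are given by \citet{LP} and \citet{AH}. Efficient recursions based on gradients alone go back to \citet{Venter} and \citet{Wei}. The weak conditions of Theorem~\ref{thm::stream} are those of \citet{Haberman} and \citet{Niemiro} for the empirical risk minimizer.

\medskip
Finite-sample comparisons with \eqref{eq::benchmark} for one-pass methods were obtained by \citet{Frostig}, \citet{Jain}, and recently \citet{CDF} and \citet{JP}. These works need smoothness, and their burn-in grows polynomially with the condition number in the norm that the algorithm uses. They store $\cO(d)$ numbers, whereas we store matrices, as Newton's methods do. \citet{OB} give affine-invariant thresholds for the empirical risk minimizer itself, under self-concordance.

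\medskip
Several of our ingredients are borrowed. The outer recursion iterates the classical one-step correction \citep{Bickel}. Obtaining $H^{-1}b$ from a perturbed problem appears in \citet{CLZ} and \citet{LKLC}, who use stochastic gradient steps. Cutting planes with noisy gradients, followed by a selection through line searches, are used by \citet{SZ} and \citet{MOSZ}. The latter need $\widetilde{\cO}(d)$ batches under sub-exponential noise, and lose a factor $d$ under a variance bound. Our soft cuts avoid this loss when the variance is bounded direction by direction. They are related to the random-walk method of \citet{BV} and to the log-concave updates of \citet{PPS}. What we add is the soft-cut analysis under second moments, the reduction to purely local assumptions, and the passage from a solver that is accurate up to logarithms to an estimate with the sharp constant.

\paragraph{Organization.} Section~\ref{sec::framework} states the assumptions and Section~\ref{sec::method} describes the method. Section~\ref{sec::results} contains the three theorems, which Section~\ref{sec::app} illustrates on regression. All proofs are in Appendix~\ref{sec::proofs}.

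\paragraph{Notations.} The Euclidean norm is $\|\cdot\|$. We set $\|u\|_{H}^{2}=u^{\top}Hu$, $\|g\|_{*}^{2}=g^{\top}H^{-1}g$, $\cE_{r}=\{\theta:\|\theta-\theta^{*}\|_{H}\leq r\}$ and $Q_{R}=[-R,R]^{d}$. Unless stated otherwise, $c,C,c_{0},C_{0},\dots$ are universal positive constants, and the unnumbered ones may change from line to line. We count operations on real numbers, and one evaluation of $G$ costs $\cO(d)$.

\section{Theoretical Framework}\label{sec::framework}

Throughout, $G$ is jointly measurable, and $\nabla F(\theta):=\E[G(\theta;\xi)]$ exists and is a subgradient of the convex function $F:\R^{d}\to\R$ at $\theta$. We write $\nu(\theta;\xi)=G(\theta;\xi)-\nabla F(\theta)$ for the noise and $\Sigma(\theta)$ for its covariance.

\begin{ass}\label{ass::1}
One of the following holds.
\begin{itemize}
\item[(a)] For almost every $\xi$, the function $f(\cdot;\xi)$ is convex and $G(\theta;\xi)\in\partial f(\theta;\xi)$ for all $\theta$. Moreover, $\E\|G(\theta;\xi)\|^{2}<\infty$ for $\theta$ near $\theta^{*}$.
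\item[(b)] $\E\|G(\theta;\xi)\|^{2}$ is bounded by a polynomial in $\|\theta\|$.
\end{itemize}
\end{ass}
Case (a) imposes no growth condition. Case (b) allows non-convex losses, as in \citet{GW}.

\begin{ass}\label{ass::2}
We have $\nabla F(\theta^{*})=0$, and there is a matrix $H\succ0$ such that
\[
\omega(r):=\sup_{\theta\in\cE_{r}\setminus\{\theta^{*}\}}\frac{\|\nabla F(\theta)-H(\theta-\theta^{*})\|_{*}}{\|\theta-\theta^{*}\|_{H}}\xrightarrow[r\to0]{}0 .
\]
\end{ass}
This is twice differentiability at $\theta^{*}$ only, with no rate.

\medskip
Given $r>0$ and $R\geq1$ with $\cE_{r}\subset Q_{R}$, put $\mathcal{D}=\cE_{r}$ in case (a) and $\mathcal{D}=Q_{R}$ in case (b). For $q\geq2$, let
\[
\sigma_{q}=\sup_{\theta\in\mathcal{D}}\ \sup_{\|v\|_{H}=1}\big(\E|\langle\nu(\theta;\xi),v\rangle|^{q}\big)^{1/q},
\qquad
\zeta^{2}=\sup_{\theta\in\cE_{r}}\E\|\nu(\theta;\xi)-\nu(\theta^{*};\xi)\|_{*}^{2}.
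\]
We denote by $\sigma>0$ and $\tau$ any finite numbers such that
\begin{equation}\label{eq::sigmatau}
\sigma\geq\sigma_{2},\qquad \tau^{2}\geq\sup_{\theta\in\cE_{r}}\tr(H^{-1}\Sigma(\theta)),\qquad \sigma\leq\tau\leq\sigma\sqrt{d}.
\end{equation}
The choice $\tau=\sigma\sqrt{d}$ is always allowed. In case (a) one may also take equality in the first two conditions, and then $\tau\leq\tr(H^{-1}\Sigma)^{1/2}+\zeta$. The last assumption is used only for the infinite stream.

\begin{ass}\label{ass::3}
One of the following holds.
\begin{itemize}
\item[(a)] For small $\beta>0$ there are measurable $V_{\beta}$ such that $\|G(\theta;\xi)-G(\theta^{*};\xi)\|\leq V_{\beta}(\xi)$ whenever $\|\theta-\theta^{*}\|\leq\beta$, and $\E V_{\beta}^{2}\to0$ as $\beta\to0$.
\item[(b)] The map $\Sigma(\cdot)$ is continuous at $\theta^{*}$, and $\E\|G(\theta;\xi)\|^{q}$ is bounded near $\theta^{*}$ for some $q>2$.
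\end{itemize}
\end{ass}
Assumptions \ref{ass::1}(a) and \ref{ass::2} imply \ref{ass::3}(a); see Lemma~\ref{lem::envelope}. The hypotheses of \citet[Theorems 6 and 7]{GW} imply Assumptions \ref{ass::1}(b), \ref{ass::2} and \ref{ass::3}(b).

\section{Newton's Method without a Hessian}\label{sec::method}

For small $b$, the minimizer of $F+\langle b,\cdot\rangle$ is close to $\theta^{*}-H^{-1}b$. Two such minimizers, for the tilts $0$ and $\lambda g$, differ by about $\lambda H^{-1}g$. Dividing their difference by $\lambda$ gives the Newton direction, and divides the error of the solver by $\lambda$ too. A solver that is inefficient by logarithmic factors is therefore enough.

\subsection{A Solver for Tilted Problems}\label{sec::solver}

We rely on two known results. The first follows from \citet[Theorem 31]{LSW}; queries outside $Q_{R}$ are answered by a face of $Q_{R}$.

\begin{fact}\label{fact::lsw}
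Let $0<s\leq R/2$. There is a randomized algorithm that queries points $z_{j}\in Q_{R}$, receives arbitrary nonzero vectors $g_{j}$, and stops only when $\{u\in Q_{R}:\langle g_{j},u-z_{j}\rangle\leq0\ \text{for all }j\}$ contains no ball of radius $s$. In expectation it makes $\cO(d\ln(dR/s))$ queries and $\cO(d^{3}\ln^{C}(dR/s))$ operations.
\end{fact}

\begin{fact}[\citealp{LV06,LV07}]\label{fact::lv}
(i) A real log-concave variable $X$ with standard deviation $\varsigma>0$ has a density bounded by $1/\varsigma$, and $\Prob(|X-\E X|>x\varsigma)\leq e^{1-x}$. (ii) If $\Psi$ is convex and $L$-Lipschitz on $Q_{R}$, the density proportional to $e^{-\Psi}$ on $Q_{R}$ can be sampled within total variation $\beta$, with a number of operations and evaluations of $\Psi$ that is polynomial in $d$, $\ln(2+LR)$ and $1/\beta$.
\end{fact}

The solver receives a tilt $b$, a budget $m$, a radius $R\geq1$ and a number $\ell\geq1+\ln(dR)$. A \emph{batch gradient} at $z$ is $b$ plus the mean of $G(z;\cdot)$ over $n=\lfloor m/(C_{1}d\ell^{5})\rfloor$ fresh observations. The solver first runs $\lceil C\ell\rceil$ independent rounds of one of the two kinds below, and keeps all the queried points $z_{j}$ as candidates. It then selects a point. Observations left over from the budget are skipped.

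\paragraph{Hard cuts.} Run the algorithm of Fact~\ref{fact::lsw} with $s=e^{-\ell}/(3d)$. Answer each query by a batch gradient, or by a basis vector if that gradient is zero. Interrupt the round if the queries or the operations exceed twenty times their bounds in Fact~\ref{fact::lsw}.

\paragraph{Soft cuts.} Let $k=\lceil C\ell\rceil$, $T=\lceil Ckd\ell\rceil$ and $\varphi(x)=x+|x|/2$. Let $p_{0}$ be the uniform density on $Q_{R}$. For $j=0,\dots,T-1$:
\begin{enumerate}
\item Estimate the mean and covariance of $p_{j}$ by $z_{j}$ and $\Gamma_{j}$, using Fact~\ref{fact::lv}(ii) with $L=e^{CT}/R$. Put $|g|_{j}=(g^{\top}\Gamma_{j}g)^{1/2}$. This step uses no observation.
\item Draw batch gradients $g^{0},\dots,g^{k}$ at $z_{j}$, and set $s_{j}=\max_{1\leq i\leq k}|g^{i}|_{j}$.
\item With $v_{j}=c_{0}\,g^{0}/\max\{s_{j},|g^{0}|_{j}\}$, or $v_{j}=0$ if the denominator vanishes, set
\[
p_{j+1}(u)\propto p_{j}(u)\exp\big(-\varphi(\langle v_{j},u-z_{j}\rangle)\big).
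\]
\end{enumerate}
Since $\varphi$ is convex, every $p_{j}$ is log-concave. A wrong hard cut removes the minimizer for good, whereas a wrong soft cut only lowers its weight.

\paragraph{Selection.} The candidates play a knock-out tournament on a balanced binary tree. A match between $x$ and $y$ starts from $[x',y']=[x,y]$ and makes $\lceil C\ell\rceil$ bisections. Each bisection draws $\lceil C\ell\rceil$ batch gradients $g$ at the midpoint $z$ of $[x',y']$. It sets $y'=z$ if most of them satisfy $\langle g,y-x\rangle>0$, and $x'=z$ otherwise. The final $x'$ goes on to the next level. The point that reaches the root is the output $\cS(b)$.

\medskip
We summarize the tails of the noise in one number $h$. For soft cuts, $h=1$. For hard cuts, $h$ is any number with
\[
h\geq\max\{1,\sqrt{q}\,d^{1/q}\sigma_{q}/\sigma\}\quad\text{for some }q\geq2 .
\]
Thus $h=\sqrt{2d}$ is always allowed. For sub-exponential noise, meaning $\sigma_{q}\leq Cq\sigma$ for all $q$, one can take $h=C(2+\ln d)^{3/2}$.

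\begin{prop}\label{prop::solver}
Suppose Assumptions \ref{ass::1} and \ref{ass::2} hold, with $\omega(r)\leq1/40$ and $\cE_{r}\subset Q_{R}$. Let $\|b\|_{*}\leq r/2$, $m\geq C_{0}d\ell^{5}$, and
\begin{equation}\label{eq::rho}
\max\Big\{C_{0}\ell^{4}h\sigma\sqrt{d/m},\ e^{-\ell}\lambda_{\max}(H)^{1/2}\Big\}\leq\rho\leq r/20 .
\end{equation}
Then, with probability at least $1-e^{-2\ell}$,
\begin{equation}\label{eq::solver}
\|\cS(b)-\theta^{*}+H^{-1}b\|_{H}\leq4\rho+16\,\omega(r)\|b\|_{*}.
\end{equation}
For any input, the cost is $\cO(dm+d^{3}\ell^{C})$ with hard cuts and $\cO(dm+(d\ell)^{C})$ with soft cuts.
\end{prop}

\subsection{The Streaming Recursion}\label{sec::recursion}

Let $\cS_{t}$ denote the solver with parameters $(m_{t},R_{t},\ell_{t})$. Every call uses fresh observations. Start from $\theta_{0}=\cS_{1}(0)$. At time $t\geq1$, read a block $\xi_{t,1},\dots,\xi_{t,n_{t}}$ and, with $M_{t}=n_{1}+\dots+n_{t}$, update the running means
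\[
\bar\theta_{t}=\frac{1}{M_{t}}\sum_{s=1}^{t}n_{s}\theta_{s-1},\qquad
\bar G_{t}=\frac{1}{M_{t}}\sum_{s=1}^{t}\sum_{i=1}^{n_{s}}G(\theta_{s-1};\xi_{s,i}).
\]
Then compute
\begin{equation}\label{eq::newton}
y_{t}=\cS_{t}(0),\qquad
\theta_{t}^{\circ}=\bar\theta_{t}+\frac{\cS_{t}(\lambda_{t}\bar G_{t})-y_{t}}{\lambda_{t}},\qquad
\theta_{t}=\Pi_{t}(\theta_{t}^{\circ}),
\end{equation}
where $\Pi_{t}$ is the Euclidean projection on the ball of center $y_{t}$ and radius $a_{t}\in(0,\infty]$. The point $\theta_{t}^{\circ}$ approximates the Newton step $\bar\theta_{t}-H^{-1}\bar G_{t}$. We write $N_{t}$ for the number of observations read up to time $t$, including those given to the solver.

\section{Efficiency of the Method}\label{sec::results}

\subsection{Efficiency after a Finite Number of Observations}

For a horizon $N$ and an accuracy $\varepsilon$, define
\[
J=\Big\lceil\log_{2}\frac{\ell^{5}h\sigma\sqrt{d}}{\varepsilon^{2}\tau}\Big\rceil,\qquad
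m=\Big\lfloor\frac{\varepsilon^{2}N}{2J+1}\Big\rfloor,\qquad M=N-(2J+1)m .
\]
Run $J$ steps of \eqref{eq::newton} with
\[
(m_{t},R_{t},\ell_{t})=(m,R,\ell),\qquad M_{t}=\lceil4^{t-J}M\rceil,\qquad \lambda_{t}=2^{t},\qquad a_{t}=\infty,
\]
and return $\hat\theta_{N}=\theta_{J}$. Exactly $N$ observations are read. The tuning involves neither $H$ nor $r$. With $\tau=\sigma\sqrt{d}$, it does not involve $\sigma$ either.

\begin{thm}\label{thm::finite}
Suppose Assumptions \ref{ass::1} and \ref{ass::2} hold. Let $\varepsilon\in(0,10^{-3}]$ and $\delta\in(0,1)$. Let $r>0$ and $R\geq1$ satisfy $\omega(r)\leq\varepsilon$ and $\cE_{r}\subset Q_{R}$, and let $\sigma,\tau$ satisfy \eqref{eq::sigmatau}. Assume that
\begin{equation}\label{eq::burnin}
\ell\geq\max\Big\{1+\ln\frac{dRh}{\varepsilon\delta},\ \ln\frac{\sqrt{N\lambda_{\max}(H)}}{\sigma}\Big\}
\qquad\text{and}\qquad
N\geq\frac{C\ell^{11}h^{2}}{\varepsilon^{4}\delta}\;d\Big(1+\frac{\sigma^{2}}{r^{2}}\Big).
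\end{equation}
Then there is an event $\cA$ of probability at least $1-\delta$ such that
\begin{align}
\E\big[(F(\hat\theta_{N})-F(\theta^{*}))\ind_{\cA}\big]&\leq(1+C\varepsilon)\frac{\tau^{2}}{2N},\label{eq::risk}\\
\Big(\E\big[\|\hat\theta_{N}-\theta^{*}+H^{-1}G_{N}^{*}\|_{H}^{2}\ind_{\cA}\big]\Big)^{1/2}&\leq\frac{\zeta+C\varepsilon\tau}{\sqrt{N}}.\label{eq::expansion}
\end{align}
The cost is $\cO(dN+d^{3}\ell^{C})$ with hard cuts and $\cO(dN+(d\ell)^{C})$ with soft cuts.
\end{thm}

The inclusion $\cE_{r}\subset Q_{R}$ holds as soon as $R\geq\|\theta^{*}\|_{\infty}+r\lambda_{\min}(H)^{-1/2}$. The extreme eigenvalues of $H$ and the initial error therefore act only through $\ell$. With hard cuts, the total cost is $\cO(dN)$ once $N\geq d^{2}\ell^{C}$. For comparison, the $\cO(dN)$ method of \citet{GW} keeps one rank-one term per $d$ observations, so the data part of its Hessian estimate needs about $d^{2}$ observations to reach full rank.

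\subsection{A Matching Lower Bound on the Burn-In}

Let $\psi_{r}(x)=x^{2}/2$ for $x\leq r$, and $\psi_{r}(x)=rx-r^{2}/2$ for $x>r$. Consider
\begin{equation}\label{eq::huber}
f(\theta;\xi)=\psi_{r}(\|\theta-\theta^{*}\|)+\sigma\langle\xi,\theta\rangle,\qquad\xi\sim\mathcal{N}(0,I_{d}).
\end{equation}
Here Assumption \ref{ass::1}(a) holds, $H=I_{d}$, $\omega(r)=\zeta=0$, and the noise is Gaussian with $\sigma_{2}=\sigma$.

\begin{thm}\label{thm::lower}
Let $0<\alpha\leq R/32$ and $N\leq\frac{d\sigma^{2}}{2r^{2}}\ln\frac{R}{2\alpha}$. For every algorithm that observes only one gradient of \eqref{eq::huber} for each of $N$ observations, there is a $\theta^{*}$ with $\|\theta^{*}\|\leq R$ for which its output satisfies $\Prob(\|\hat\theta-\theta^{*}\|\geq\alpha)\geq1/2$.
\end{thm}

In particular, when $N\leq d\sigma^{2}/r^{2}$ the error can be as large as $R/32$, however large $R$ is. The theorem also shows that some logarithmic dependence on $R$ is unavoidable.

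\subsection{Efficiency on an Infinite Stream}

Take $n_{0}=\lceil Cd^{2}(1+\ln d)^{C}\rceil$, and run \eqref{eq::newton} with hard cuts and
\begin{equation}\label{eq::schedule}
n_{t}=n_{0}t^{9},\quad m_{t}=n_{0}t^{8},\quad\lambda_{t}=t^{2},\quad a_{t}=t^{-3},\quad R_{t}=1+\ln t,\quad\ell_{t}=1+\ln(dt^{4}).
\end{equation}
These choices depend on $d$ alone.

\begin{thm}\label{thm::stream}
Suppose Assumptions \ref{ass::1}, \ref{ass::2} and \ref{ass::3} hold. Then $\theta_{t}$ is computed with at most $CdN_{t}$ operations,
\[
\|\theta_{t}-\theta^{*}\|^{2}=\cO\Big(\frac{\ln\ln N_{t}}{N_{t}}\Big)\ \text{a.s.},\qquad\text{and}\qquad
\sqrt{N_{t}}(\theta_{t}-\theta^{*})\xrightarrow[t\to+\infty]{\mathcal{L}}\mathcal{N}(0,H^{-1}\Sigma H^{-1}).
\]
Under Assumption \ref{ass::3}(a), and in particular under Assumptions \ref{ass::1}(a) and \ref{ass::2} alone, the difference $\theta_{t}-\theta^{*}+H^{-1}G^{*}_{N_{t}}$ is $o_{\Prob}(N_{t}^{-1/2})$ and almost surely $o(\sqrt{\ln\ln N_{t}/N_{t}})$. Moreover, in that case,
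\[
\limsup_{t\to+\infty}\frac{N_{t}\|\theta_{t}-\theta^{*}\|^{2}}{2\ln\ln N_{t}}=\lambda_{\max}(H^{-1}\Sigma H^{-1})\quad\text{a.s.}
\]
\end{thm}

Since $N_{t+1}/N_{t}\to1$, the latest available iterate is efficient at every sample size, and not only at the ends of blocks.

\section{Applications to Regression}\label{sec::app}

Let $\xi=(x,y)$ and $f(\theta;\xi)=l(\langle x,\theta\rangle;y)$, with $l$ convex in its first argument. Suppose that $S=\E[xx^{\top}]\succ0$ and $\E\langle x,v\rangle^{4}\leq K^{4}(v^{\top}Sv)^{2}$ for all $v$. The conditioning of $S$ is arbitrary.

\subsection{Least-Squares Regression}
Here $H=S$ and $\omega\equiv0$. If $\Sigma\preceq s^{2}S$, the Cauchy--Schwarz inequality gives $\sigma_{2}\leq s+K^{2}r$ and $\zeta\leq K^{2}r\sqrt{d}$. Take $r=\varepsilon s/K^{2}$, $\sigma=(1+\varepsilon)s$ and $\tau=\sigma\sqrt{d}$. For fixed $\varepsilon$ and $\delta$, Theorem~\ref{thm::finite} gives the risk $(1+C\varepsilon)s^{2}d/(2N)$ after $\widetilde{\cO}(K^{4}h^{2}d)$ observations.

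\subsection{Logistic and Quantile Regression}
Suppose that $|l'|\leq1$, and put $\mu_{x}(s)=\E[l'(s;y)\mid x]$. Assume that, for some $A\geq1$, the derivative $\mu_{x}'$ is bounded by $A$ and is $A$-Lipschitz, and that $H=\E[\mu_{x}'(\langle x,\theta^{*}\rangle)xx^{\top}]\succeq S/A$. The conditions on $\mu_{x}$ hold for logistic regression. They also hold for quantile regression with a bounded Lipschitz conditional density, although that loss is not differentiable.

We have $\sigma_{2}^{2}\leq A$. For $u=\theta-\theta^{*}$, Taylor's formula bounds $\langle\nabla F(\theta)-Hu,v\rangle$ by $A\,\E[\langle x,u\rangle^{2}|\langle x,v\rangle|]$. Since $l'$ is monotone and bounded by $1$, we also have $\E\|G(\theta;\xi)-G(\theta^{*};\xi)\|_{*}^{2}\leq2A\,\E[|\langle x,u\rangle|\,\|x\|_{*}^{2}]$. By the Cauchy--Schwarz inequality,
\[
\omega(r)\leq A^{5/2}K^{2}r,\qquad\zeta^{2}\leq2A^{5/2}K^{2}rd .
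\]
Take $r=\varepsilon^{2}A^{-5/2}K^{-2}$, $\sigma^{2}=A$ and $\tau^{2}=Ad$. For fixed $\varepsilon$ and $\delta$, the right-hand side of \eqref{eq::expansion} is then at most $C\varepsilon\sqrt{Ad/N}$ after $\widetilde{\cO}(A^{6}K^{4}h^{2}d)$ observations. In a well-specified logistic model, the leading term $\|H^{-1}G_{N}^{*}\|_{H}$ has root mean square $\sqrt{d/N}$.

\section*{Conclusions and Future Work}

A one-pass method with first-order cost per observation can match the empirical risk minimizer after a burn-in that is optimal up to logarithms, with only logarithmic dependence on the conditioning. The result concerns complexity: we have not optimized the constants or the powers of $\ell$, $\varepsilon$ and $\delta$, and we make no claim about practical speed.

\medskip
\textbf{Future work.} Two questions are not settled here. (a) Under second moments alone, we obtain either the optimal burn-in or the overhead $\widetilde{\cO}(d^{3})$, but not both at once. (b) Theorem~\ref{thm::lower} uses isotropic noise, so it does not say whether $d\sigma^{2}$ can be replaced by $\tau^{2}$ in \eqref{eq::burnin}. This is close to Open Problem 1 of \citet{MOSZ}.

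\appendix
\section{Proofs}\label{sec::proofs}

We write $\Delta(\theta)=\nabla F(\theta)-H(\theta-\theta^{*})$.

\subsection{Proof of Proposition \ref{prop::solver}}

Set $\theta_{b}=\theta^{*}-H^{-1}b$ and $\varrho=\rho+4\omega(r)\|b\|_{*}$, so that $\varrho\leq r/10$. Define the convex function
\[
\Phi(\theta)=F(\theta)-F(\theta_{b})+\langle b,\theta-\theta_{b}\rangle,\qquad\nabla\Phi=\nabla F+b .
\]
We will show that $\Phi(\cS(b))\leq3\varrho^{2}$ with probability at least $1-e^{-2\ell}$. By the next lemma, this gives \eqref{eq::solver}.

\begin{lem}\label{lem::geometry}
If $\|\theta-\theta_{b}\|_{H}\leq\varrho$, then $\Phi(\theta)\leq\varrho^{2}$. If $\Phi(\theta)\leq4\varrho^{2}$, then $\|\theta-\theta_{b}\|_{H}\leq4\varrho$. The set $\{\|\theta-\theta_{b}\|_{H}\leq5\varrho\}$ lies in $\cE_{r}$, and $\Phi$ is $7\varrho$-Lipschitz on it for $\|\cdot\|_{H}$.
\end{lem}

\noindent\emph{Proof.} If $\|v\|_{H}\leq5\varrho$, then $\theta_{b}+v\in\cE_{r}$ and
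\[
\|\nabla\Phi(\theta_{b}+v)-Hv\|_{*}=\|\Delta(\theta_{b}+v)\|_{*}\leq\omega(r)(\|b\|_{*}+\|v\|_{H})\leq(\varrho+\|v\|_{H})/4 .
\]
This gives the Lipschitz bound. Integrating along the segment,
\[
\big|\Phi(\theta_{b}+v)-\|v\|_{H}^{2}/2\big|\leq\varrho\|v\|_{H}/4+\|v\|_{H}^{2}/8 .
\]
Hence $\Phi\leq\varrho^{2}$ when $\|v\|_{H}\leq\varrho$, and $\Phi\geq5\varrho^{2}$ when $\|v\|_{H}=4\varrho$. The latter bound extends to $\|v\|_{H}\geq4\varrho$, because $\Phi$ is convex and $\Phi(\theta_{b})=0$. \hfill$\square$

\medskip
The noise enters the rest of the proof only through the following lemma.

\begin{lem}\label{lem::sign}
Let $0<\eta\leq\varrho^{2}$, and let $u,z\in Q_{R}$ satisfy $\Phi(u)\leq3\varrho^{2}$ and $\Phi(z)>\Phi(u)+\eta$. For a batch gradient $g$ at $z$, there are a number $\mu>0$ and a random variable $W$ such that
\[
\langle g,z-u\rangle\geq\mu(1+W),\qquad(\E|W|^{q})^{1/q}\leq\frac{8\sqrt{q-1}\,\varrho\,\sigma_{q}}{\eta\sqrt{n}}\quad\text{for all }q\geq2 .
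\]
\end{lem}

\noindent\emph{Proof.} Choose $\alpha\in(0,1)$ such that $z'=u+\alpha(z-u)$ satisfies $\Phi(z')=\Phi(u)+\eta$. By Lemma~\ref{lem::geometry}, $z'\in\cE_{r}$ and $\|z-u\|_{H}\leq8\varrho/\alpha$. By convexity,
\[
\langle\nabla\Phi(z),z-u\rangle\geq\langle\nabla\Phi(z'),z-u\rangle\geq\eta/\alpha .
\]
Put $z''=z'$ under Assumption \ref{ass::1}(a), and $z''=z$ under \ref{ass::1}(b). Let $g''$ be the batch gradient at $z''$ formed from the same observations as $g$. Then $z''\in\mathcal{D}$ and $\langle g,z-u\rangle\geq\langle g'',z-u\rangle$; in case (a) this is the monotonicity of subgradients. Take
\[
\mu=\langle\nabla\Phi(z''),z-u\rangle\geq\eta/\alpha,\qquad W=\mu^{-1}\langle g''-\nabla\Phi(z''),z-u\rangle .
\]
The moment bound follows from the inequality $\|\sum_{i}X_{i}\|_{L^{q}}^{2}\leq(q-1)\sum_{i}\|X_{i}\|_{L^{q}}^{2}$ for independent centered variables \citep{Rio}. \hfill$\square$

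\paragraph{Budget.} There are at most $Cd\ell^{3}$ candidates. The rounds use at most $Cd\ell^{4}$ batches, and the tournament at most $Cd\ell^{5}$. This fixes $C_{1}$. By \eqref{eq::rho},
\begin{equation}\label{eq::snr}
\frac{h\sigma}{\varrho\sqrt{n}}\leq\frac{C}{C_{0}\ell^{3/2}},
\end{equation}
and we choose $C_{0}$ last, as large as needed. Let $B$ be the Euclidean ball of center $\theta_{b}$ and radius $e^{-\ell}$. By \eqref{eq::rho} and Lemma~\ref{lem::geometry}, $B\subset Q_{R}$ and $\Phi\leq\varrho^{2}$ on $B$. Call a point $z$ \emph{good} if $\Phi(z)\leq2\varrho^{2}$. Lemma~\ref{lem::sign} applies with $\eta=\varrho^{2}$ to every $u\in B$ and every $z\in Q_{R}$ that is not good. We now show that each round queries a good point with probability at least $1/2$.

\paragraph{A round of hard cuts.} The round makes at most $T'=Cd\ell$ queries, and it is interrupted with probability at most $1/10$. Say that $u\in B$ is \emph{lost} if $\langle g,z-u\rangle\leq0$ for some query $z$ that is not good and its batch gradient $g$. Take $q$ as in the definition of $h$. By Lemma~\ref{lem::sign}, Markov's inequality and \eqref{eq::snr},
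\[
\Prob(u\text{ is lost})\leq T'\Big(\frac{8h\sigma}{d^{1/q}\varrho\sqrt{n}}\Big)^{q}\leq\frac{1}{20}.
\]
By Fubini's theorem and Markov's inequality, with probability at least $9/10$ at most half of the volume of $B$ is lost.

On this event, suppose that no query is good. The points of $B$ that satisfy all the cuts then form a convex set of volume at least $\vol(B)/2$. The volume of a convex body is at most its inradius times its surface area. That area is at most the surface area of $B$, namely $de^{\ell}\vol(B)$. The set thus contains a ball of radius $e^{-\ell}/(2d)$, and by Fact~\ref{fact::lsw} the round must have been interrupted. Hence a good point is queried with probability at least $4/5$.

\paragraph{A round of soft cuts: the normalizing constant.} Let $\bar z_{j}$ and $\Lambda_{j}$ be the mean and covariance of $p_{j}$. Call the estimates \emph{accurate} if
\[
\Lambda_{j}/2\preceq\Gamma_{j}\preceq2\Lambda_{j}\qquad\text{and}\qquad\|\Lambda_{j}^{-1/2}(z_{j}-\bar z_{j})\|\leq1/16 .
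\]
Suppose this holds and $v_{j}\neq0$. Let $X=\langle v_{j},u-z_{j}\rangle$ with $u\sim p_{j}$. It is log-concave, with standard deviation $\varsigma\in[|v_{j}|_{j}/\sqrt2,\sqrt2|v_{j}|_{j}]$ and $|\E X|\leq\varsigma/16$. Also $|v_{j}|_{j}\leq c_{0}$.

The density bound of Fact~\ref{fact::lv}(i) gives $\E|X|\geq\varsigma/4$, so $\E\varphi(X)\geq\varsigma/16$. We have $e^{-x}\leq1-x+x^{2}e^{|x|}$. By the tail bound, the constant $Z_{j}=\E e^{-\varphi(X)}$ is therefore at most $1-\varsigma/16+C\varsigma^{2}$ when $c_{0}$ is small. Decreasing $c_{0}$ if needed,
\begin{equation}\label{eq::Z}
\ln Z_{j}\leq-|v_{j}|_{j}/64\qquad\text{and}\qquad\int p_{j+1}^{2}/p_{j}=Z_{j}^{-2}\,\E e^{-2\varphi(X)}\leq2 .
\end{equation}
Both bounds are trivial if $v_{j}=0$.

\paragraph{A round of soft cuts: the estimates.} Fix a direction, and let $\varsigma'$ be the standard deviation of $p_{j}$ along it. An orthogonal slab of width $\varsigma'/8$ has $p_{j}$-measure at most $1/8$. By \eqref{eq::Z} and the Cauchy--Schwarz inequality, it has $p_{j+1}$-measure at most $1/2$. Therefore $\Lambda_{j+1}\succeq\Lambda_{j}/512$.

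Since $\Lambda_{0}=R^{2}I_{d}/3$, we get $\|v_{j}\|\leq e^{C(j+1)}/R$ as long as the estimates have been accurate. So $-\ln p_{j}$ is $e^{CT}/R$-Lipschitz, as step 1 requires. Isotropic log-concave laws have bounded fourth moments in every direction. By Chebyshev's inequality, the empirical mean and covariance of $\mathrm{poly}(d,T)$ samples are thus accurate with probability at least $1-1/(16T)$, including the total variation errors. We cap the running time of the sampler at its polynomial bound. The round then costs $(d\ell)^{C}$ operations, apart from forming the batch gradients.

\paragraph{A round of soft cuts: the drift.} Put
\[
Y_{j}=-\frac{1}{\vol(B)}\int_{B}\ln\big(\vol(B)\,p_{j}(u)\big)\,du .
\]
Jensen's inequality gives $Y_{j}\geq0$. Moreover, $Y_{0}\leq d\ln(\sqrt{d}Re^{\ell})\leq2d\ell$, and
\begin{equation}\label{eq::Y}
Y_{j+1}-Y_{j}=\ln Z_{j}+\frac{1}{\vol(B)}\int_{B}\varphi(\langle v_{j},u-z_{j}\rangle)\,du .
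\end{equation}
Condition on everything up to and including the computation of $z_{j}$ and $\Gamma_{j}$. Suppose that the estimates are accurate and that $z_{j}$ is not good. Call the threshold $s_{j}$ \emph{safe} if $\Prob(|g^{0}|_{j}>s_{j}\mid s_{j})\leq1/4$. An unsafe threshold lies below the $3/4$-quantile of $|g^{0}|_{j}$, so it occurs with probability at most $(3/4)^{k}$.

Fix a safe $s_{j}$ and a point $u\in B$, and let $U=\langle g^{0},z_{j}-u\rangle$. By Lemma~\ref{lem::sign} and \eqref{eq::snr}, $U\geq\mu(1+W)$ with $\E|W|\leq1/10$. In particular $g^{0}\neq0$ with probability at least $9/10$, which forces $s_{j}>0$. The factor multiplying $g^{0}$ in $v_{j}$ is at most $c_{0}/s_{j}$, with equality when $|g^{0}|_{j}\leq s_{j}$. Since $\varphi(-U)=\frac32U_{-}-\frac12U_{+}$ and $\varphi$ is positively homogeneous,
\[
\E\big[\varphi(\langle v_{j},u-z_{j}\rangle)\mid s_{j}\big]
\leq\frac{c_{0}}{s_{j}}\,\E\Big[\tfrac32U_{-}-\tfrac12U_{+}\ind_{\{|g^{0}|_{j}\leq s_{j}\}}\Bigm|s_{j}\Big]
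\leq\frac{c_{0}\mu}{s_{j}}\Big(\frac{3}{20}-\frac12\Big(\frac34-\frac1{10}\Big)\Big)<0 .
\]
By exchangeability, $|g^{0}|_{j}\geq s_{j}$ with probability at least $1/(k+1)$. If moreover $s_{j}$ is safe, then $|v_{j}|_{j}=c_{0}$. With \eqref{eq::Z} and \eqref{eq::Y}, we obtain
\begin{equation}\label{eq::drift}
\E[Y_{j+1}\ind_{\{s_{j}\text{ safe}\}}]\leq Y_{j}-\frac{c_{0}}{64}\Big(\frac{1}{k+1}-(3/4)^{k}\Big)\leq Y_{j}-\frac{c_{0}}{128(k+1)} .
\end{equation}
Let $I_{j}$ be the indicator that, at all steps before $j$, the estimates were accurate, the query was not good, and the threshold was safe. Since $Y_{j}\geq0$, inequality \eqref{eq::drift} yields
\[
\E[Y_{j+1}I_{j+1}]\leq\E[Y_{j}I_{j}]-\frac{c_{0}\,\E I_{T}}{128(k+1)},\qquad0\leq j<T .
\]
Summing over $j$ gives $\E I_{T}\leq256(k+1)d\ell/(c_{0}T)\leq1/4$, by the choice of $T$. The probability of ever meeting inaccurate estimates or an unsafe threshold is at most $1/16+T(3/4)^{k}\leq1/4$, by the choice of $k$. Hence a good point is queried with probability at least $1/2$.

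\paragraph{The tournament.} The rounds are independent, so some candidate is good except with probability $e^{-2\ell}/2$. Let $D\leq C\ell$ be the depth of the tree, and put $\eta=\varrho^{2}/(2D)$. We follow the path from a good candidate to the root, and show that each match raises $\Phi$ by at most $2\eta$.

Consider a match between $x$ and $y$, and let $u\in\{x,y\}$ be the player on this path, with $\Phi(u)\leq3\varrho^{2}$. Suppose that a midpoint $z$ has $\Phi(z)>\Phi(u)+\eta$. By Lemma~\ref{lem::sign} and \eqref{eq::snr}, $(\E W^{2})^{1/2}\leq16D\sigma/(\varrho\sqrt{n})\leq1/2$. Each batch then has $\langle g,z-u\rangle>0$ with probability at least $3/4$. When most batches do, $z$ replaces the endpoint opposite to $u$. By Hoeffding's inequality and a union bound over the $C\ell^{2}$ bisections on the path, this always happens, except with probability $e^{-2\ell}/2$.

Consequently, the endpoint on the side of $u$ always satisfies $\Phi\leq\Phi(u)+\eta$. The final interval has Euclidean length at most $e^{-\ell}/(14D)$, hence $H$-length at most $\varrho/(14D)$. By Lemma~\ref{lem::geometry}, both of its endpoints satisfy $\Phi\leq\Phi(u)+2\eta$. After $D$ levels, $\Phi(\cS(b))\leq2\varrho^{2}+2D\eta=3\varrho^{2}$.

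\medskip
Finally, forming the batch gradients and playing the tournament cost $\cO(dm)$. Adding the cost of the rounds gives the stated operation counts. \hfill$\square$

\subsection{Proof of Theorem \ref{thm::finite}}

\paragraph{Decomposition of the error.} This paragraph applies to any schedule. Let $\bar\nu_{t}$ and $\bar\Delta_{t}$ be the means of $\nu(\theta_{s-1};\xi_{s,i})$ and $\Delta(\theta_{s-1})$ over the $M_{t}$ observations in the first $t$ blocks. Put
\[
x_{t}=\|\theta_{t}-\theta^{*}\|_{H},\qquad\bar x_{t}=\frac1{M_{t}}\sum_{s\leq t}n_{s}x_{s-1},\qquad w_{t}=\|\bar\nu_{t}\|_{*},\qquad\mathcal{R}_{t}=\|\theta_{t}^{\circ}-\theta^{*}+H^{-1}\bar\nu_{t}\|_{H}.
\]
Since $\bar G_{t}=H(\bar\theta_{t}-\theta^{*})+\bar\nu_{t}+\bar\Delta_{t}$, we have
\[
\theta_{t}^{\circ}-\theta^{*}+H^{-1}\bar\nu_{t}=-H^{-1}\bar\Delta_{t}+\frac{\big(\cS_{t}(\lambda_{t}\bar G_{t})-\theta^{*}+\lambda_{t}H^{-1}\bar G_{t}\big)-(y_{t}-\theta^{*})}{\lambda_{t}} .
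\]
Thus
\begin{equation}\label{eq::dec}
\|\bar G_{t}\|_{*}\leq\bar x_{t}+w_{t}+\|\bar\Delta_{t}\|_{*},\qquad
\mathcal{R}_{t}\leq\|\bar\Delta_{t}\|_{*}+16\,\omega(r)\|\bar G_{t}\|_{*}+8\rho/\lambda_{t},
\end{equation}
where the second bound holds whenever both calls at time $t$ satisfy \eqref{eq::solver}. We say that a call \emph{fails} if its tilt has $\|b\|_{*}\leq r/2$ and \eqref{eq::solver} is violated. Each tilt is determined before the call reads its observations, so Proposition~\ref{prop::solver} bounds the probability of failure.

\paragraph{The event $\cA$.} Let $\rho=6C_{0}\ell^{5}h\sigma\sqrt{d}/(\varepsilon\sqrt{N})$. From \eqref{eq::burnin} and $\tau\geq\sigma$, we get $J\leq7\ell$, $M\geq(1-\varepsilon^{2})N$, $4^{J}\leq M$ and $m\geq\varepsilon^{2}N/(30\ell)\geq C_{0}d\ell^{5}$. It follows that \eqref{eq::rho} holds, and that
\begin{equation}\label{eq::scales}
\rho\leq r/1024,\qquad2^{-J}\rho\leq C\varepsilon\tau/\sqrt{N},\qquad M_{t}/M_{t+1}\leq5/16\quad(1\leq t<J).
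\end{equation}
Define $w_{t}'$ like $w_{t}$, but with each noise term multiplied by $\ind_{\{\theta_{s-1}\in\cE_{r}\}}$. These terms are martingale differences, so
\begin{equation}\label{eq::w}
\E[w_{t}'^{2}]\leq\tau^{2}/M_{t},\qquad\E[(2^{t}w_{t}')^{2}]\leq4^{J}\tau^{2}/M .
\end{equation}
Let $\cA$ be the event that no call fails and that $2^{t}w_{t}'\leq r/256$ for all $t\leq J$. By Chebyshev's inequality and \eqref{eq::burnin},
\[
\Prob(\cA^{c})\leq(2J+1)e^{-2\ell}+\frac{CJ4^{J}\tau^{2}}{Mr^{2}}\leq\frac{\delta}{2}+\frac{C\ell^{11}h^{2}d\sigma^{2}}{\varepsilon^{4}Nr^{2}}\leq\delta .
\]

\paragraph{Induction on $\cA$.} We claim that, for $1\leq t\leq J$, the points $\theta_{0},\dots,\theta_{t-1}$ lie in $\cE_{r}$ and
\begin{equation}\label{eq::induction}
2^{t}\bar x_{t}\leq64\rho+4\sum_{s=1}^{t-1}(3/4)^{t-1-s}\,2^{s}w_{s}' .
\end{equation}
For $t=1$, this follows from $x_{0}\leq4\rho$. Assume the claim at time $t$. Then $w_{t}=w_{t}'$, $\|\bar\Delta_{t}\|_{*}\leq\varepsilon\bar x_{t}$ and $2^{t}\bar x_{t}\leq r/8$. The tilt is admissible, because $\|\lambda_{t}\bar G_{t}\|_{*}\leq2^{t}(2\bar x_{t}+w_{t})\leq r/2$. So \eqref{eq::dec} gives
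\begin{equation}\label{eq::rem}
\mathcal{R}_{t}\leq33\varepsilon(\bar x_{t}+w_{t})+8\rho2^{-t},\qquad
x_{t}\leq2w_{t}+33\varepsilon\bar x_{t}+8\rho2^{-t}\leq r .
\end{equation}
If $t<J$, then $\bar x_{t+1}\leq\frac{5}{16}\bar x_{t}+x_{t}$, and hence
\[
2^{t+1}\bar x_{t+1}\leq\big(\tfrac58+66\varepsilon\big)2^{t}\bar x_{t}+4\cdot2^{t}w_{t}'+16\rho .
\]
As $\frac58+66\varepsilon\leq\frac34$, the claim holds at time $t+1$.

\paragraph{Conclusion.} Minkowski's inequality, \eqref{eq::w} and \eqref{eq::induction} give $\|\bar x_{J}\ind_{\cA}\|_{L^{2}}\leq64\rho2^{-J}+16\tau/\sqrt{M}$. By \eqref{eq::scales} and \eqref{eq::rem},
\[
\|\mathcal{R}_{J}\ind_{\cA}\|_{L^{2}}\leq C\varepsilon\tau/\sqrt{N},\qquad\text{and so}\qquad\|x_{J}\ind_{\cA}\|_{L^{2}}\leq(1+C\varepsilon)\tau/\sqrt{N}.
\]
On $\cE_{r}$, integrating the bound on $\Delta$ gives $F(\theta)-F(\theta^{*})\leq(1+\varepsilon)\|\theta-\theta^{*}\|_{H}^{2}/2$. This proves \eqref{eq::risk}.

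For \eqref{eq::expansion}, let $\tilde G$ be the mean of $G(\theta^{*};\cdot)=\nu(\theta^{*};\cdot)$ over the $M$ observations in the blocks. The martingale argument of \eqref{eq::w} gives $\E[\|\bar\nu_{J}-\tilde G\|_{*}^{2}\ind_{\cA}]\leq\zeta^{2}/M$. The blocks occupy deterministic positions in the stream, so
\[
\E\|\tilde G-G_{N}^{*}\|_{*}^{2}\leq\tau^{2}(1/M-1/N)\leq2\varepsilon^{2}\tau^{2}/N .
\]
The triangle inequality and $\zeta\leq2\tau$ give \eqref{eq::expansion}. The cost is that of the blocks and of $2J+1\leq15\ell$ calls to the solver. \hfill$\square$

\subsection{Proof of Theorem \ref{thm::lower}}

The argument is a standard use of Fano's inequality. The ball of radius $R$ contains a $2\alpha$-separated set $\Theta$ with $\ln|\Theta|\geq d\ln(R/2\alpha)\geq4\ln2$. Draw $\theta^{*}$ uniformly from $\Theta$. Given $\theta^{*}$ and the past, each observed gradient is Gaussian, with covariance $\sigma^{2}I_{d}$ and a mean of norm at most $r$. Its Kullback--Leibler divergence from $\mathcal{N}(0,\sigma^{2}I_{d})$ is therefore at most $r^{2}/(2\sigma^{2})$.

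By the chain rule, the mutual information between $\theta^{*}$ and the whole run is at most $Nr^{2}/(2\sigma^{2})\leq\frac14\ln|\Theta|$. Fano's inequality shows that any guess of $\theta^{*}$ is wrong with probability at least $1-\frac14-\ln2/\ln|\Theta|\geq\frac12$. An estimate with error less than $\alpha$ identifies $\theta^{*}$, which proves the theorem. \hfill$\square$

\subsection{Proof of Theorem \ref{thm::stream}}

We first record two lemmas of a classical kind.

\begin{lem}\label{lem::envelope}
Assumptions \ref{ass::1}(a) and \ref{ass::2} imply Assumption \ref{ass::3}(a).
\end{lem}

\noindent\emph{Proof.} The map $A(\theta)=G(\theta;\xi)-G(\theta^{*};\xi)$ is monotone. Let $\|\theta-\theta^{*}\|_{\infty}\leq\beta$. Let $s\in\{\pm1\}^{d}$ be the sign pattern of $A(\theta)$, and put $z=\theta^{*}+2\beta s$. Then
\[
\beta\|A(\theta)\|_{1}\leq\langle A(\theta),z-\theta\rangle\leq\langle A(z),z-\theta\rangle\leq3\beta\|A(z)\|_{1}.
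\]
So $V_{\beta}=3\max_{s}\|A(\theta^{*}+2\beta s)\|_{1}$ is an envelope. It is square integrable for some $\beta_{0}>0$, and $V_{\beta}\leq3V_{\beta_{0}}$ when $2\beta\leq\beta_{0}$.

The gap between the right and left $j$-th partial derivatives of $f(\cdot;\xi)$ at $\theta^{*}$ is at most $\langle G(\theta^{*}+\beta e_{j};\xi)-G(\theta^{*}-\beta e_{j};\xi),e_{j}\rangle$. The expectation of this bound tends to $0$ with $\beta$, by Assumption \ref{ass::2}. Hence $f(\cdot;\xi)$ is almost surely differentiable at $\theta^{*}$, and its subgradients converge to its gradient there \citep[Theorems 25.2 and 24.5]{Rock}. Thus $V_{\beta}\to0$ almost surely, and in $L^{2}$ by dominated convergence. \hfill$\square$

\begin{lem}\label{lem::lil}
Let $(X_{i})$ be real martingale differences with conditional variances at most $u^{2}$. Suppose that $\sup_{i}\E|X_{i}|^{q}<\infty$ for some $q>2$, or that $|X_{i}|\leq U_{i}$ with $(U_{i})$ identically distributed and square integrable. Then $\limsup_{n}|\sum_{i\leq n}X_{i}|/\sqrt{n\ln\ln n}\leq6u$ almost surely.
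\end{lem}

\noindent\emph{Proof.} We may assume $u>0$. Put $L_{i}=\ln\ln\max\{i,16\}$ and $b_{i}=u\sqrt{i/L_{i}}$. In both cases,
\[
\sum_{i}(iL_{i})^{-1/2}\,\E\big[|X_{i}|\ind_{\{|X_{i}|>b_{i}\}}\big]<\infty .
\]
In the first case, the expectation is $\cO(b_{i}^{1-q})$. In the second, we use $\sum_{i:b_{i}<x}(iL_{i})^{-1/2}\leq Cx/u$. By Kronecker's lemma, the terms $X_{i}\ind_{\{|X_{i}|>b_{i}\}}$ and their conditional means contribute $o(\sqrt{nL_{n}})$.

What remains is a martingale whose first $n$ increments are bounded by $2b_{n}$. By the inequality of \citet{Freedman}, its maximal modulus up to time $n$ exceeds $4u\sqrt{nL_{n}}$ with probability at most $2e^{-2L_{n}}$. We conclude by the Borel--Cantelli lemma along $n=2^{j}$. \hfill$\square$

\paragraph{Cost.} We have $\ell_{t}\leq(1+\ln d)(1+4\ln t)$. The choice of $n_{0}$ thus ensures that $m_{t}\geq C_{0}d\ell_{t}^{5}$ and $d^{3}\ell_{t}^{C}\leq C'dm_{t}$. Each step therefore costs $\cO(d)$ per observation. From now on, implied constants may depend on the problem and on the sample path. Note that $M_{t}\sim N_{t}\sim n_{0}t^{10}/10$.

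\paragraph{Consistency.} We apply Proposition~\ref{prop::solver} at time $t$ with $r=t^{-1/2}$, $\rho=t^{-7/2}$ and $h=\sqrt{2d}$. We can take $\sigma$ bounded in case \ref{ass::1}(a), by Lemma~\ref{lem::envelope}, and polynomial in $\ln t$ in case \ref{ass::1}(b). So the hypotheses on $r$ and $\rho$ hold for large $t$. Since $\sum_{t}e^{-2\ell_{t}}<\infty$, almost surely only finitely many calls fail.

Hence $y_{t}-\theta^{*}=\cO(t^{-7/2})$, and $\theta^{*}$ eventually lies in the ball defining $\Pi_{t}$. This gives $x_{t}=\cO(t^{-3})$ and $\bar x_{t}=\cO(t^{-3})$. By Assumption \ref{ass::2}, for every $\gamma>0$,
\begin{equation}\label{eq::Delta}
\|\bar\Delta_{t}\|_{*}\leq\gamma\bar x_{t}+\cO(t^{-10})\quad\text{a.s.}
\end{equation}

\paragraph{The noise.} Fix a small $\beta>0$. Multiplying each $\nu(\theta_{s-1};\xi_{s,i})$ by $\ind_{\{\|\theta_{s-1}-\theta^{*}\|\leq\beta\}}$ changes only finitely many terms, almost surely. Under Assumption \ref{ass::3}, Lemma~\ref{lem::lil} applies to each coordinate of the truncated terms. Therefore, almost surely,
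\begin{equation}\label{eq::wt}
w_{t}=\cO(t^{-5}\sqrt{\ln\ln t})\qquad\text{and}\qquad w_{t}\leq w_{t}''+\cO(t^{-10}),\quad\text{where }\E w_{t}''=\cO(t^{-5}).
\end{equation}
Here $w_{t}''$ is the norm of the truncated mean.

\paragraph{The remainder.} By \eqref{eq::dec}, \eqref{eq::Delta} and \eqref{eq::wt}, $\|\lambda_{t}\bar G_{t}\|_{*}=\cO(1/t)$. The tilt is thus eventually admissible. Since $\omega(t^{-1/2})\to0$ and $\rho/\lambda_{t}=t^{-11/2}$, inequalities \eqref{eq::dec} and \eqref{eq::Delta} give
\begin{equation}\label{eq::small}
\mathcal{R}_{t}=o(\bar x_{t}+w_{t}+t^{-5})\quad\text{a.s.}
\end{equation}
For large $t$, the projection does not increase the Euclidean distance to $\theta^{*}$, so $x_{t}=\cO(w_{t}+\mathcal{R}_{t})$. Put $P_{t}=M_{t}\bar x_{t}$. Since $n_{t+1}/M_{t}\sim10/t$, we have for large $t$
\[
P_{t+1}=P_{t}+n_{t+1}x_{t}\leq(1+1/t)P_{t}+\cO\big(t^{9}(w_{t}+t^{-5})\big).
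\]
Dividing by $t+1$ and summing,
\[
\bar x_{t}=\cO\Big(t^{-9}\Big(1+\sum_{s<t}s^{8}(w_{s}+s^{-5})\Big)\Big)\quad\text{a.s.}
\]
By \eqref{eq::wt}, $\bar x_{t}$ is $\cO(t^{-5}\sqrt{\ln\ln t})$ almost surely, and it is also $\cO_{\Prob}(t^{-5})$. It follows that $\theta_{t}^{\circ}-y_{t}=\cO(t^{-7/2})$, so that $\theta_{t}=\theta_{t}^{\circ}$ eventually.

Call a sequence \emph{negligible} if it is $o_{\Prob}(N_{t}^{-1/2})$ and almost surely $o(\sqrt{\ln\ln N_{t}/N_{t}})$. By \eqref{eq::small}, $\theta_{t}-\theta^{*}+H^{-1}\bar\nu_{t}$ is negligible. With \eqref{eq::wt}, this gives the almost sure rate.

\paragraph{Limit theorems.} Under Assumption \ref{ass::3}(b), the conditional covariances of the truncated noise terms converge almost surely to $\Sigma$, and Lyapunov's condition holds. The martingale central limit theorem \citep[Corollary 3.1]{HH} gives the asymptotic normality.

Under Assumption \ref{ass::3}(a), the truncated differences $\nu(\theta_{s-1};\xi_{s,i})-G(\theta^{*};\xi_{s,i})$ are martingale differences dominated by $V_{\beta}(\xi_{s,i})+\E V_{\beta}$. Apply Chebyshev's inequality and Lemma~\ref{lem::lil} to them, and then let $\beta\to0$. This shows that $\bar\nu_{t}$ differs by a negligible sequence from the mean of $G(\theta^{*};\cdot)$ over the blocks. The other $N_{t}-M_{t}=o(N_{t})$ observations occupy deterministic positions. By Chebyshev's inequality and Lemma~\ref{lem::lil} again, $\bar\nu_{t}-G^{*}_{N_{t}}$ is negligible. This proves the expansion, and the central limit theorem gives the asymptotic normality.

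Finally, the Hartman--Wintner law, applied to a finite net of directions, bounds the $\limsup$ from above by $\lambda_{\max}(H^{-1}\Sigma H^{-1})$. In dimension one, that law holds with the same constant along every subsequence with $\liminf_{t}N_{t}/N_{t+1}>0$ \citep{Gut}. Applied to the projection on a top eigenvector of $H^{-1}\Sigma H^{-1}$, it gives the matching lower bound. \hfill$\square$

\end{document}
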